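\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BHT}{\mathrm{BHT}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\An}{\mathsf{A}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Bn}{\mathsf{B}}
\newcommand{\FE}{\forall^*\exists^*}
\newcommand{\EF}{\exists^*\forall^*}
\newcommand{\Ih}{\widehat I}
\newcommand{\dhat}{\widehat\delta}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Optimal Bounds on Quantifier Instantiation\\ for Checking Inductive Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

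\begin{document}
\maketitle

\begin{abstract}
We study how deep the terms used in quantifier instantiation must be in order to prove that a first-order invariant is inductive for an EPR transition relation. Feldman, Padon, Immerman, Sagiv and Shoham showed that depth 1 or 2 suffices if the invariant can be established by an instrumentation that adds no existential quantifiers to the program.

Our main result removes this hypothesis. \emph{Every} inductive $\FE$ invariant becomes provable with depth~1 once finitely many of its own logical consequences are conjoined to it. Neither the program nor the meaning of the invariant changes. Some such rewriting is necessary. For the prefixes $\forall\exists\forall$ and $\exists\forall\exists$ no fixed depth suffices, whichever invariant is used instead.

For programs that update their state by quantifier-free assignments, the result extends to all of first-order logic: depth $k$ suffices for invariants that begin with a universal quantifier and have $k$ alternations, and this is optimal for every $k$. We also lower the bound of Feldman et al.\ from 2 to 1 for invariants left as written.
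\end{abstract}

\section{Introduction}

To verify a program deductively, one supplies an assertion $I$ and asks a solver to confirm that each step preserves it. The solver must refute $I\land\delta\land\neg I'$, where $\delta$ is the transition relation. Many protocols can be modelled so that $\delta$ lies in EPR, the $\EF$ fragment of relational first-order logic~\cite{ivy,paxos}. The check is then decidable for universal invariants. It is undecidable for $\FE$ invariants, such as ``every reply answers some request''~\cite{fpiss}. Skolemizing them creates function symbols, and with these come infinitely many terms on which quantifiers might be instantiated.

Feldman, Padon, Immerman, Sagiv and Shoham~\cite{fpiss} proposed to instantiate only up to a fixed depth of terms. Their method, \emph{Bounded-Horizon}, is sound and always terminates, so the question is what it can prove. They answered by a comparison with \emph{instrumentation}. Here the user adds to the program a relation $r$ that tracks a formula $\psi$, and proves a simpler invariant $\Ih$ stated in terms of $r$. Suppose that the instrumentation adds no existential quantifiers to $\delta$. Their main theorems~\cite[Section~4]{fpiss} say that $I=\Ih[\psi/r]$ is then provable
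\begin{itemize}
\item with bound 1, if $\Ih$ is universal and either $\psi$ is existential and $r$ occurs only positively, or $\psi$ is universal and $r$ occurs only negatively;
\item with bound 2, if $\Ih$ and $\psi$ are alternation-free.
\end{itemize}
They also conjectured, informally, that a small depth is typically enough for $\FE$ invariants.

\paragraph{Main results.}
We prove that every inductive $\FE$ invariant $I$ has a logical consequence $\Lambda$ such that $I\land\Lambda$ is provable with bound~1 (Theorem~\ref{thm:main}). There is no hypothesis on instrumentation. The sentence $\Lambda$ is explicit and uses no new symbols. The gain is real: there are programs that bound~1 verifies in this way and that no instrumentation of the kind above can verify (Theorem~\ref{thm:prenex}).

One would like the same statement for all first-order invariants. It is false as soon as the prefix leaves $\FE$ and $\EF$, even if bound~1 is replaced by any other constant (Theorem~\ref{thm:none}). The obstacle comes from transition relations that constrain the next state without determining it. Call $\delta$ \emph{functional} if the next state is given by quantifier-free assignments, as in the modelling language RML used in~\cite{fpiss}. For functional $\delta$ we obtain a bound for every invariant (Theorem~\ref{thm:general}) and a matching lower bound (Theorem~\ref{thm:tight}). Together these results determine the optimal bound throughout the alternation hierarchy; see Table~\ref{tab:bounds}.

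\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Class of invariants & EPR $\delta$ & Functional $\delta$\\
\midrule
$\FE$ or $\EF$ & 1 & 1\\
$\Bn_2$ (1-alternation) & none & 2\\
$\An_{k+1}$, $k\ge2$ & none & $k$\\
$\En_{k+1}$ or $\Bn_{k+1}$, $k\ge2$ & none & $k+1$\\
\bottomrule
\end{tabular}
\caption{The least bound that suffices for all inductive invariants of a class, when an invariant may be replaced by a logically equivalent sentence. The classes $\An_n$ and $\En_n$ have $n$ quantifier blocks, starting with $\forall$ and $\exists$ respectively. The class $\Bn_n$ consists of their Boolean combinations.}
\label{tab:bounds}
\end{table}

We also settle the case in which the invariant is left as written. Under the hypotheses of~\cite{fpiss}, bound~1 always suffices. More generally, $d$ successive rounds of instrumentation are simulated by bound $d$, and not always by less (Theorem~\ref{thm:rounds}). If a single additional existential quantifier is allowed, no bound suffices (Theorem~\ref{thm:prenex}).

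\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:bh} recalls Bounded-Horizon and describes the models of its instances. Section~\ref{sec:power} proves the upper bounds and Section~\ref{sec:limits} the lower bounds. Section~\ref{sec:related} discusses related work, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{First-Order Logic}

We use first-order logic with equality. Structures are nonempty and may be infinite. A \emph{relational vocabulary} has finitely many relation and constant symbols. We write $K|_U$ for the substructure of $K$ on a set $U$ that contains the constants. Universal sentences pass from $K$ to $K|_U$. We write $\bar a\in U$ if all entries of $\bar a$ lie in $U$.

\paragraph{Classes of formulas.}
A \emph{block} is a formula $\forall\bar y.\,\varphi$ or $\exists\bar y.\,\varphi$, and $\varphi$ is its \emph{body}. The class $\An_n$ consists of the prenex sentences with $n$ alternating, possibly empty, groups of quantifiers, the first of them universal. The class $\En_n$ is its dual, and $\Bn_n$ consists of Boolean combinations of such sentences. Thus $\An_2=\FE$, and $\En_2=\EF$ is EPR. Every $\Bn_n$ sentence is equivalent to an $\An_{n+1}$ sentence. A formula is \emph{alternation-free} if it is a Boolean combination of atoms and of blocks with quantifier-free bodies.

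\paragraph{Skolemization.}
We follow~\cite{fpiss}. To Skolemize a sentence $\varphi$, put it in negation normal form and rename its bound variables apart. Then replace each existential variable $y$ by $f_y(x_1,\dots,x_m)$, where $f_y$ is fresh and $x_1,\dots,x_m$ are the universal variables in whose scope $\exists y$ lies. The result is $\varphi_S$. The sentence is not converted to prenex form beforehand.

\subsection{Transition Systems and Inductive Invariants}

States are structures over a relational vocabulary $\Sigma$, and $\Sigma'$ is a primed copy of $\Sigma$. A \emph{transition relation} is an EPR sentence $\delta$ over $\Sigma\uplus\Sigma'$. Throughout, $\bar c$ lists the constants of $\Sigma\uplus\Sigma'$ and the Skolem constants of $\delta$. We assume that $\bar c$ is nonempty, adding an unused constant if necessary.

A sentence $I$ over $\Sigma$ is \emph{inductive} if $I\land\delta\to I'$ is valid. A \emph{transition system} also specifies initial states and bad states. An inductive invariant is \emph{safe} if it holds in every initial state and in no bad state. Both notions depend on $I$ only up to logical equivalence.

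\begin{definition}[Functional Transition Relation]
An \emph{update} $\alpha$ is a sentence
\[
\bigwedge_{r}\ \forall\bar w.\ r'(\bar w)\leftrightarrow\alpha_r(\bar c,\bar w),
\]
where $r$ ranges over the relations of $\Sigma$, and each $\alpha_r(\bar p,\bar w)$ is quantifier-free and contains no constants and no primed relations. We call $\delta$ \emph{functional} if $\delta_S$ implies a finite disjunction of updates.
\end{definition}

Guards, action parameters and nondeterministic choice are all allowed. In particular, RML programs~\cite{ivy,fpiss} are functional when abortion is modelled by setting a flag. Along each path through an action, the assignments compose to an update, and the values chosen by havoc commands become Skolem constants.

\section{Bounded-Horizon}\label{sec:bh}

We use the definition of~\cite[Section~3]{fpiss}. Let $\Ind=I_S\land\delta_S\land(\neg I')_S$. Let $\BHT_j$ be the set of ground terms in which function symbols are nested at most $j$ deep. An \emph{instance} of $\Ind$ substitutes ground terms for all its universal variables and drops the quantifiers. It has \emph{depth at most $k$} if all its terms belong to $\BHT_k$. The invariant $I$ is \emph{provable with bound $k$} if the instances of depth at most $k$ are jointly unsatisfiable. This is decidable, and it implies that $I$ is inductive.

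The check is symmetric in time. Exchanging primed and unprimed symbols turns the check for $I$ and $\delta$ into the check for $\neg I$ and the reverse of $\delta$.

\paragraph{Models of the instances.}
Fix $k\ge1$ and a structure $\cA$ that interprets $\Sigma\uplus\Sigma'$ and all Skolem symbols. Let $U_j$ be the set of values of the terms in $\BHT_j$, and let $U_{-1}=\emptyset$. Skolem functions map tuples from $U_j$ into $U_{j+1}$.

A universal variable is \emph{active} if it occurs as an argument of a Skolem function in $\Ind$. A subformula of $\Ind$ \emph{holds in the horizon} if it is true in $\cA$ when active universal variables range over $U_{k-1}$ and all other universal variables range over $U_k$. We write $\cA|_{U_k}$ for the substructure obtained after forgetting the Skolem symbols of $I$ and $\neg I'$.

\begin{lemma}\label{lem:horizon}
The structure $\cA$ satisfies all instances of depth at most $k$ if and only if $\Ind$ holds in the horizon. In that case $\cA|_{U_k}\models\delta_S$.
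\end{lemma}
\begin{proof}
In $\Ind$, functions are applied only to variables. So the instances of depth at most $k$ arise by giving the active variables terms from $\BHT_{k-1}$ and the other variables terms from $\BHT_k$. The quantifiers bind distinct variables and their ranges are nonempty, so they can be moved across $\land$ and $\lor$. Finally, no variable of $\delta_S$ is active.
\end{proof}

\begin{definition}[Layered Reading]
A \emph{ranking} of a formula gives each block a rank in $\{1,\dots,k+1\}$, so that a block nested in another has a smaller rank. Given a ranking and a chain $U_0\subseteq\dots\subseteq U_k$, the \emph{layered reading} $\varphi^\circ$ lets the variables of each block of rank $i$ range over $U_{k+1-i}$.
\end{definition}

Ranks are kept under negation and priming, so $(\neg\varphi)^\circ$ is equivalent to $\neg\varphi^\circ$.

\begin{lemma}[Layering]\label{lem:layer}
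Let $\varphi$ be a subformula of the negation normal form of $I$ or of $\neg I'$, with all ranks at most $j$, where $0\le j\le k+1$. Give values in $U_{k-j}$ to the universal variables in whose scope $\varphi$ lies. Give each existential variable in whose scope it lies the value of its Skolem term. If the Skolemized form of $\varphi$ holds in the horizon, then $\varphi^\circ$ is true.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. Literals and connectives are immediate. Let $\varphi$ be a block of rank $i\le j$.

If $\varphi$ is existential, its Skolem terms have arguments in $U_{k-j}$, and have no arguments if $j=k+1$. Their values therefore lie in $U_{k-j+1}\subseteq U_{k+1-i}$. Apply the induction hypothesis to the body, with $i-1$ in place of $j$.

If $\varphi$ is universal, take any tuple from $U_{k+1-i}$. It lies in the range that the horizon gives to the variables of the block. Indeed, for $i\ge2$ it lies in $U_{k-1}$, and for $i=1$ the body is quantifier-free, so these variables are not active. All universal variables in scope now have values in $U_{k-(i-1)}$, and the induction hypothesis applies to the body.
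\end{proof}

In particular, if $\cA$ satisfies the instances of depth at most $k$, then $I^\circ$ is true and $(I')^\circ$ is false, for every ranking.

\section{Power of Bounded-Horizon}\label{sec:power}

\paragraph{Results.}
Theorem~\ref{thm:rounds} concerns invariants that come from an instrumentation and are left as written. Theorem~\ref{thm:main} treats all $\FE$ invariants. Theorem~\ref{thm:general} extends it to any number of alternations when $\delta$ is functional.

\paragraph{Proof idea.}
Suppose that the inductiveness of a $\FE$ invariant depends on a long sequence of witnesses, each obtained from earlier ones. Let $\psi_i(\bar z)$ be the existential formula which says that the first $i$ witnesses exist. We conjoin the implications $\psi_{i-1}(\bar z)\to\psi_i(\bar z)$ to the invariant.

In the pre-state, the witnesses of $\psi_i$ are Skolem terms over $\bar z$ alone. Each implication therefore lengthens the sequence without making any term deeper. In the post-state, the implication is negated, and the witnesses of $\psi_{i-1}$ become Skolem \emph{constants}. Re-establishing it then takes only one new witness, for a tuple of constants. This is no harder than re-establishing the invariant itself.

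\subsection{Invariants Obtained by Instrumentation}

We recall the definitions of~\cite[Section~4.1]{fpiss}. An instrumentation extends $\Sigma$ by \emph{derived relations} $r$, each defined by a formula $\psi$ over $\Sigma$. It supplies a transition relation $\dhat=\exists\bar z.\,\varphi(\bar z)$ over the extended vocabulary, with $\varphi$ universal. It is \emph{sound} if $\delta\to\dhat[\psi/r,\psi'/r']$ is valid. In that case, if $\Ih$ is inductive for $\dhat$, then $\Ih[\psi/r]$ is inductive for $\delta$. It is sound \emph{without additional existentials} if
\[
\delta_S\to\varphi(\bar t)[\psi/r,\psi'/r']
\]
is valid for some tuple $\bar t$ of constants from $\bar c$. We allow this process to be repeated.

\begin{definition}[Rounds of Instrumentation]
Let $\delta=\delta_0,\delta_1,\dots,\delta_d$, with $d\ge1$. Suppose that each $\delta_i$ is a sound instrumentation of $\delta_{i-1}$ without additional existentials, with alternation-free definitions over the vocabulary of $\delta_{i-1}$. Let $\Ih$ be alternation-free and inductive for $\delta_d$. Let $I$ result from $\Ih$ by substituting all definitions. We say that $I$ is \emph{obtained in $d$ rounds}.
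\end{definition}

The case $d=1$ covers all the simulation theorems of~\cite{fpiss}. We rank such an $I$ with $k=d$. Blocks that come from definitions of round $i$ have rank $i$, and blocks of $\Ih$ have rank $d+1$.

\begin{lemma}\label{lem:preserve}
Let $I$ be obtained in $d$ rounds. Let $K\models\delta_S$, and let $U_0\subseteq\dots\subseteq U_d$ be any chain such that $\bar c\in U_0$ and $U_d$ is the domain of $K$. Then $I^\circ$ implies $(I')^\circ$ in $K$.
\end{lemma}
\begin{proof}
We construct $K_i\models(\delta_i)_S$ with domain $U_{d-i}$ and with all constants in $U_0$, starting from $K_0=K$. Expand $K_{i-1}$ by interpreting the relations of round $i$, unprimed and primed, according to their definitions. Interpret the Skolem constants of $\delta_i$ by the tuple $\bar t$ of that round. The expansion satisfies the universal sentence $(\delta_i)_S$, and so does its restriction $K_i$ to $U_{d-i}$.

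The definitions of round $i$ are evaluated over $U_{d+1-i}$, which is the range of rank $i$. By induction on $i$, a derived relation therefore holds of a tuple of $K_i$ exactly when the layered reading of its fully substituted definition does. The domain of $K_d$ is $U_0$. Hence $I^\circ$ holds if and only if $K_d\models\Ih$, and $(I')^\circ$ holds if and only if $K_d\models\Ih'$. Since $K_d\models\delta_d$ and $\Ih$ is inductive for $\delta_d$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:rounds}
Every invariant obtained in $d$ rounds is provable with bound $d$. For each $d\ge1$, some such invariant is not provable with bound $d-1$.
\end{theorem}
\begin{proof}
Suppose that $\cA$ satisfies the instances of depth at most $d$. By Lemmas~\ref{lem:horizon} and~\ref{lem:layer}, $\cA|_{U_d}$ satisfies $\delta_S$, $I^\circ$ and $\neg(I')^\circ$. This contradicts Lemma~\ref{lem:preserve}.

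For the second claim, let $I=\forall x_0\exists x_1\forall x_2\cdots Qx_d.\ P(x_0,\dots,x_d)$, and let $\delta$ say that $P$ is unchanged. In round $i$, name the subformula with the last $i$ quantifiers, and let $\delta_i$ say that no relation changes. This obtains $I$ in $d$ rounds.

In the structure of all ground terms, let $P$ and $P'$ hold exactly of the tuples that occur in instances of $I_S$ of depth at most $d-1$. Suppose that $(t_0,\dots,t_d)$ occurs in instances of both $I_S$ and $(\neg I')_S$. Then each $t_i$ with $i\ge1$ is a Skolem term with $t_{i-1}$ among its arguments, so $t_d$ has depth at least $d$. Hence the structure satisfies all instances of depth at most $d-1$.
\end{proof}

\subsection{\texorpdfstring{Bound 1 for All $\FE$ Invariants}{Bound 1 for All Forall-Exists Invariants}}\label{sec:main}

Let $I=\forall\bar x\exists\bar y.\ \theta(\bar x,\bar y)$, with $\theta$ quantifier-free, be inductive for an arbitrary EPR transition relation $\delta$. Let $\bar z=(\bar p,\bar s)$ be fresh variables, with $|\bar p|=|\bar c|$ and $|\bar s|=|\bar x|$. Fix an infinite sequence of \emph{steps}
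\[
H_i=\theta(\bar v_i,\bar e_i)\qquad(i=1,2,\dots),
\]
where $\bar e_i$ is a tuple of fresh variables and the entries of $\bar v_i$ are among $\bar z,\bar e_1,\dots,\bar e_{i-1}$. We require the sequence to be \emph{fair}: every $|\bar x|$-tuple of variables from $\bar z,\bar e_1,\bar e_2,\dots$ equals some $\bar v_i$. A breadth-first enumeration achieves this. Put $\psi_0=\mathit{true}$ and
\begin{align}
\psi_i(\bar z)&=\exists\bar e_1\cdots\bar e_i.\ H_1\land\dots\land H_i,\label{eq:psi}\\
J_N&=I\ \land\ \forall\bar z.\ \bigwedge_{i=1}^N\bigl(\psi_{i-1}(\bar z)\to\psi_i(\bar z)\bigr).\label{eq:J}
\end{align}
Each of the implications follows from $I$, so $J_N$ is equivalent to $I$.

\begin{lemma}\label{lem:cert}
For all sufficiently large $N$, the formula
$\delta_S\land\psi_N(\bar c,\bar s)\to\exists\bar y.\ \theta'(\bar s,\bar y)$
is valid.
\end{lemma}
\begin{proof}
Since $\psi_{N+1}$ implies $\psi_N$, it suffices to find one such $N$. Suppose that there is none, and regard $\bar z,\bar e_1,\bar e_2,\dots$ as constants. By compactness, some structure $K$ satisfies
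\[
\delta_S,\qquad \bar p=\bar c,\qquad \forall\bar y.\ \neg\theta'(\bar s,\bar y),\qquad H_1,\ H_2,\ \dots
\]
Let $V$ be the set of values of $\bar z,\bar e_1,\bar e_2,\dots$. The substructure $K|_V$ satisfies all these formulas, since they are universal. So it satisfies $\delta$ and $\neg I'$, and by fairness it satisfies $I$. This contradicts the inductiveness of $I$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\delta$ be an EPR transition relation, and let $I$ be an inductive $\FE$ invariant. For all sufficiently large $N$, the equivalent sentence $J_N$ is provable with bound~1.
\end{theorem}
\begin{proof}
Take $N$ as in Lemma~\ref{lem:cert}. Suppose that $\cA$ satisfies the instances of depth at most~1 for $J_N$, and let $K=\cA|_{U_1}$. By Lemma~\ref{lem:horizon}, $K\models\delta_S$.

\emph{The pre-state.} Give the blocks $\forall\bar x$ and $\forall\bar z$ rank~2, and all other blocks rank~1. By Lemma~\ref{lem:layer}, $J_N^\circ$ is true. This means that $K\models\psi_{i-1}(\bar u)\to\psi_i(\bar u)$ for all $\bar u\in U_0$ and all $i\le N$. Hence $K\models\psi_N(\bar u)$ for all $\bar u\in U_0$. Taking $\bar u=(\bar c,\bar a)$ and applying Lemma~\ref{lem:cert}, we get
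\begin{equation}\label{eq:star}
K\models\exists\bar y.\ \theta'(\bar a,\bar y)\qquad\text{for all }\bar a\in U_0 .
\end{equation}

\emph{The post-state.} The negation of $J_N'$ is
\begin{equation}\label{eq:neg}
\bigl(\exists\bar x\forall\bar y.\ \neg\theta'(\bar x,\bar y)\bigr)\ \lor\ \exists\bar z.\ \bigvee_{i=1}^N\bigl(\psi'_{i-1}(\bar z)\land\neg\psi'_i(\bar z)\bigr).
\end{equation}
In its negation normal form, no existential quantifier lies in the scope of a universal one. So Skolemization introduces only constants, and no variable is active. Thus~\eqref{eq:neg} is true in $K$, with all existential witnesses in $U_0$.

The first disjunct cannot hold in this way, by~\eqref{eq:star}. So for some $i$ there are values in $U_0$ for $\bar z,\bar e_1,\dots,\bar e_{i-1}$ that satisfy $H'_1,\dots,H'_{i-1}$, while $K\models\neg\psi'_i(\bar z)$. These values place $\bar v_i$ in $U_0$. By~\eqref{eq:star}, some value of $\bar e_i$ in $K$ satisfies $H_i'=\theta'(\bar v_i,\bar e_i)$. Hence $K\models\psi'_i(\bar z)$, a contradiction.
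\end{proof}

By time symmetry, every inductive $\EF$ invariant is also equivalent to a sentence provable with bound~1. For instrumentation we obtain the following.

\begin{corollary}\label{cor:instr}
Let $\dhat$ be any sound instrumentation of $\delta$ with alternation-free definitions, possibly with additional existentials. If $\Ih$ is universal and inductive for $\dhat$, then $\Ih[\psi/r]$ is equivalent to a sentence provable for $\delta$ with bound~1.
\end{corollary}
\begin{proof}
The sentence $\Ih[\psi/r]$ is inductive for $\delta$ and has a $\FE$ prenex form.
\end{proof}

\begin{example}
Let $\delta=\forall x,y,w.\ E(x,y)\land E(y,w)\to E'(x,w)$ and $I=\forall x\exists y.\ E(x,y)$. A direct proof of inductiveness uses a term $f(f(s))$ of depth~2. Conjoin to $I$ the sentence
\[
\forall z.\ \bigl(\exists e_1.\ E(z,e_1)\bigr)\to\bigl(\exists e_1,e_2.\ E(z,e_1)\land E(e_1,e_2)\bigr),
\]
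whose Skolemization is
\[
\forall z.\ \bigl(\forall e_1.\ \neg E(z,e_1)\bigr)\lor\bigl(E(z,g_1(z))\land E(g_1(z),g_2(z))\bigr).
\]
For any constant $a$, the substitution $x:=a$, $z:=a$, $e_1:=f(a)$ has depth~1. Together with $\delta$ it yields $E'(a,g_2(a))$. A violation of either conjunct in the post-state names, by a Skolem constant, an element with no $E'$-successor. So bound~1 suffices.
\end{example}

\begin{remark}
The sentence $J_N$ contains $O(N^2)$ copies of $\theta$, and it depends on $\delta$ only through $N$ and the number of constants. Any finite sequence of steps that satisfies the conclusion of Lemma~\ref{lem:cert} will do. That conclusion is an EPR check, so the steps can be found by search. There is no computable bound on $N$, because inductiveness of $\FE$ invariants is undecidable~\cite[Appendix~A]{fpiss}.
\end{remark}

\subsection{Generalization to Any Number of Alternations}

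Now let $k\ge2$ and let $\delta$ be functional. Let $I=\forall\bar x\exists\bar y.\ \theta$ be an inductive $\An_{k+1}$ invariant, so that $\theta$ is prenex with at most $k-1$ blocks. The construction must now supply witnesses for the quantifiers inside $\theta$ as well, in both states. The updates let us express the post-state witnesses in the vocabulary of the pre-state.

For each of the finitely many updates $\alpha$, form $\theta_\alpha(\bar p,\bar x,\bar y)$ from $\theta'$. Replace each atom $r'(\bar t)$ by $\alpha_r(\bar p,\bar t)$, and then replace each constant by its variable in $\bar p$. This is a formula over $\Sigma$. In a structure that satisfies $\alpha$, the formulas $\theta'(\bar x,\bar y)$ and $\theta_\alpha(\bar c,\bar x,\bar y)$ are equivalent. So are their layered readings, since only atoms were replaced.

Let $\mathcal F$ consist of the existential blocks of $\theta$ and of the $\theta_\alpha$, together with the negations of their universal blocks. Write each member as $\exists\bar w.\,\varphi(\bar v,\bar w)$, with all free variables displayed. A step $H_i$ is now either
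\begin{itemize}
\item an \emph{invariant step} $\theta(\bar v_i,\bar e_i)$, or
\item a \emph{choice step} $\bigl(\exists\bar w.\,\varphi(\bar v_i,\bar w)\bigr)\to\varphi(\bar v_i,\bar e_i)$, for a member of $\mathcal F$.
\end{itemize}
As before, $\bar e_i$ is fresh and $\bar v_i$ consists of earlier variables. Fairness now means that the invariant step and each choice step are applied to every tuple of the appropriate length. Define $\psi_i$ and $J_N$ by~\eqref{eq:psi} and~\eqref{eq:J}. A choice step can always be satisfied by a suitable $\bar e_i$, so $J_N$ is still equivalent to $I$.

Rank the blocks of $\theta$ by $1,2,\dots$ from the inside out, and let all their copies keep these ranks. The block $\exists\bar y$ and the leading block of each $\psi_i$ have rank $k$. The blocks $\forall\bar x$ and $\forall\bar z$ have rank $k+1$.

\begin{lemma}\label{lem:certk}
The following holds for all sufficiently large $N$. Let $K\models\delta_S$, and let $U_1\subseteq\dots\subseteq U_k$ be a chain such that $U_k$ is the domain of $K$. If $\bar c,\bar a\in U_1$ and $\psi_N^\circ(\bar c,\bar a)$ holds, then $(\theta')^\circ(\bar a,\bar b)$ holds for some $\bar b\in U_1$.
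\end{lemma}
\begin{proof}
Suppose not. Layered readings are first-order once the $U_j$ are named by unary predicates. Compactness therefore gives a structure $K\models\delta_S$, a chain, and values in $U_1$ for $\bar z,\bar e_1,\bar e_2,\dots$, such that $\bar p=\bar c$, every $H_i^\circ$ holds, and $(\theta')^\circ(\bar s,\bar b)$ fails for all $\bar b\in U_1$. Let $V\subseteq U_1$ be the set of these values.

We claim that for each subformula $\chi$ of $\theta$ or of a $\theta_\alpha$, with parameters in $V$,
\begin{equation}\label{eq:tv}
\chi^\circ\text{ holds}\iff K|_V\models\chi .
\end{equation}
We use induction on $\chi$. Both sides commute with the connectives, so it suffices to treat a member $\exists\bar w.\,\varphi$ of $\mathcal F$. If it holds in $K|_V$, its witness lies in $V\subseteq U_1$, which is within the range of the block. The induction hypothesis then gives the layered reading. Conversely, suppose that the layered reading holds. The corresponding choice step provides a witness of $\varphi^\circ$ in $V$, and the induction hypothesis applies again.

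By~\eqref{eq:tv} and the invariant steps, $K|_V\models I$. Also $K|_V\models\delta_S$. Some update $\alpha$ holds in $K$, and hence in $K|_V$. For $\bar b\in V$ we then have
\[
K|_V\models\theta'(\bar s,\bar b)\iff K|_V\models\theta_\alpha(\bar c,\bar s,\bar b)\iff\theta_\alpha^\circ(\bar c,\bar s,\bar b)\iff(\theta')^\circ(\bar s,\bar b).
\]
The last statement is false. So $K|_V\models\neg I'$, contradicting inductiveness.
\end{proof}

\begin{theorem}\label{thm:general}
Let $k\ge1$, let $\delta$ be functional, and let $I$ be an inductive $\An_{k+1}$ invariant. For all sufficiently large $N$, the equivalent sentence $J_N$ is provable with bound $k$.
\end{theorem}
\begin{proof}
The case $k=1$ is Theorem~\ref{thm:main}, so let $k\ge2$. Take $N$ as in Lemma~\ref{lem:certk}, and suppose that $\cA$ satisfies the instances of depth at most $k$ for $J_N$. Then $\cA|_{U_k}\models\delta_S$ and $J_N^\circ$ is true. Following the implications, we get $\psi_N^\circ(\bar u)$ for all $\bar u\in U_0$. By Lemma~\ref{lem:certk},
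\begin{equation}\label{eq:stark}
\text{for all }\bar a\in U_0\text{ there is }\bar b\in U_1\text{ with }(\theta')^\circ(\bar a,\bar b).
\end{equation}

The Skolemization of~\eqref{eq:neg} holds in the horizon. Its first disjunct is excluded by Lemma~\ref{lem:layer} and~\eqref{eq:stark}. So for some $i$, the Skolemized forms of $\psi'_{i-1}$ and $\neg\psi'_i$ hold in the horizon. The variables $\bar z$, and the variables $\bar e_1,\dots,\bar e_{i-1}$ of $\psi'_{i-1}$, become Skolem constants. Fix their values, which lie in $U_0$. Applying Lemma~\ref{lem:layer} to the body of $\psi'_{i-1}$ shows that $(H'_l)^\circ$ holds for all $l<i$. Applying it to $\neg\psi'_i$ then shows that
\begin{equation}\label{eq:fail}
(H'_i)^\circ\text{ fails for every value of }\bar e_i\text{ in }U_1 .
\end{equation}
If $H_i$ is an invariant step, this contradicts~\eqref{eq:stark}, because $\bar v_i\in U_0$.

Suppose that $H_i$ is the choice step for $\exists\bar w.\,\varphi$. By~\eqref{eq:fail}, $(\varphi')^\circ(\bar v_i,\bar b)$ fails for all $\bar b\in U_1$. Instantiate the leading universal block of $\neg\psi'_i$ with the fixed values of $\bar e_1,\dots,\bar e_{i-1}$, and with arbitrary values from $U_0$ for $\bar e_i$. For some $l\le i$, the Skolemized form of $\neg H'_l$ then holds in the horizon. Lemma~\ref{lem:layer}, with $j=k$, excludes $l<i$.

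So $l=i$, and the Skolemized form of $\exists\bar w.\,\varphi'(\bar v_i,\bar w)$ holds in the horizon. The Skolem terms for $\bar w$ have arguments in $U_0$, so their values form a tuple $\bar b\in U_1$. Lemma~\ref{lem:layer}, again with $j=k$, gives $(\varphi')^\circ(\bar v_i,\bar b)$. This is a contradiction.
\end{proof}

\section{Limits of Bounded-Horizon}\label{sec:limits}

We now show that the hypotheses and bounds of Section~\ref{sec:power} cannot be improved. We use two standard facts of model theory (see, e.g.,~\cite{hodges}). The theory of a bijection without cycles is complete, and it eliminates quantifiers when the bijection and its inverse are named by function symbols. The same holds for the theory of an involution without fixed points on an infinite set, that is, of an infinite perfect matching.

The first two constructions use the set $Z=\N\times\Z$. The element $(i,t)$ lies on \emph{line} $i$ at \emph{height} $t$. In the transition systems below, $\delta$ is the disjunction of the listed actions, with their parameters existentially quantified.

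\subsection{The Invariant Must Be Rewritten}

For $k\ge1$, the system $\mathcal T_k$ has one binary relation $E$. A state is initial if $E$ is reflexive, and bad if $E$ is empty. The actions are:
\begin{itemize}
\item $\mathtt{redirect}(a,b)$: the element $b$ becomes the only $E$-successor of $a$, and nothing else changes.
\item $\mathtt{power}$: $E'(x,y)$ holds whenever there is an $E$-walk with $k+1$ edges from $x$ to $y$.
\item $\mathtt{clear}(a)$: $a$ has no $E$-successor, and $E'$ is empty.
\end{itemize}
Each action is a universal condition on its parameters. The sentence $I_E=\forall x\exists y.\ E(x,y)$ is a safe inductive invariant. By Theorem~\ref{thm:main}, $\mathcal T_k$ has a safe inductive invariant that is provable with bound~1.

\begin{theorem}\label{thm:prenex}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] No safe inductive invariant of $\mathcal T_k$ that is a conjunction of prenex $\FE$ sentences is provable with bound $k$.
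\item[(b)] No safe inductive invariant of $\mathcal T_k$ is obtained in any number of rounds of instrumentation without additional existentials.
\item[(c)] The invariant $I_E$ comes from a sound instrumentation with one additional existential, an existential definition and a universal $\Ih$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $E$ relate each $(i,t)\in Z$ to $(i,t+1)$, and let $Z_L$ be the set of elements of height at most $L$. Every finite directed cycle is reachable by $\mathtt{redirect}$ actions. By compactness and completeness, every safe inductive invariant therefore holds in $Z$. We also need the following locality property.
\begin{quote}
(L)\quad For each formula $\varphi(\bar x,\bar y)$ there is $m\ge0$ such that, for all $L$ and all $\bar a\in Z_L$, if $Z\models\exists\bar y.\,\varphi(\bar a,\bar y)$ then there is a witness in $Z_{L+m}$.
\end{quote}
By quantifier elimination, there is $q$ such that $\varphi$ depends only on which entries lie on a common line within distance $q$, and on their offsets. Link such entries of $\bar a$ and of a witness. The entries connected to $\bar a$ lie in $Z_{L+q|\bar y|}$. Every other connected component can be moved to an unused line and shifted down. This proves (L).

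(a) Let $J=\bigwedge_l\forall\bar x\exists\bar y.\ \theta_l$ be a safe inductive invariant. Let $m\ge0$ be least such that, for each $l$, every $\bar a\in Z_0$ has a witness for $\theta_l$ in $Z_m$. If $m=0$, then $J$ holds in the state $Z_0$, from which $\mathtt{clear}$ leads to a bad state. So $m\ge1$. Choose $l$ and $\bar a\in Z_0$ with no witness for $\theta_l$ in $Z_{m-1}$.

Let $E'$ be the $(k+1)$-st power of $E$ on $Z$, so that $\mathtt{power}$ holds. By translation, we can interpret the Skolem functions of $J$ by witnesses so that they map each $Z_L$ into $Z_{L+m}$. We place all constants in $Z_0$. The sentence $(\neg J')_S$ has no function symbols, so $U_k\subseteq Z_{km}$.

Choose a bijection $\beta\colon\N\times\{0,\dots,k\}\to\N$ with $\beta(i,0)=i$ for every line $i$ that meets $\bar a$. The map
\[
h\bigl(i,(k+1)t+\rho\bigr)=\bigl(\beta(i,\rho),t\bigr)\qquad(0\le\rho\le k)
\]
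is an isomorphism from $(Z,E')$ to $(Z,E)$. It maps $Z_{km}$ into $Z_{m-1}$, and $h^{-1}(\bar a)\in Z_0$. Interpret the Skolem constants of the $l$-th disjunct of $\neg J'$ by $h^{-1}(\bar a)$. This tuple has no witness for $\theta'_l$ in $U_k$. So all instances of depth at most $k$ are true.

(b) Suppose that a safe inductive invariant $I$ is obtained in $d$ rounds. Choose $m$ so that (L) holds for the bodies of all blocks of $I$ and for their negations. Put $U_j=Z_{jm}$ for $0\le j\le d$. By (L) and induction on $i$, a block of rank $i\le d$ with parameters in $U_{d-i}$ has the same truth value in the layered reading as in $Z$. The same holds for blocks of rank $d+1$, whose witnesses can be translated into $U_0$. Hence $I^\circ$ holds in the state with domain $U_d$.

By Lemma~\ref{lem:preserve}, $I^\circ$ is preserved by every transition on this domain whose parameters lie in $U_0$. Replace $E$ by its $(k+1)$-st power repeatedly, until $(0,0)$ has no successor. Then apply $\mathtt{clear}$ to $(0,0)$. Now $I^\circ$ holds in a state with empty $E$. Each $U_j$ is infinite, so it is an elementary substructure of this state, and $I^\circ$ agrees with $I$. Thus $I$ holds in a bad state, a contradiction.

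(c) Define $r(x)$ by $\exists y.\ E(x,y)$. Let $\Ih=\forall x.\ r(x)$, and let $\dhat$ be a prenex form of $\delta\land\exists z\forall x.\ (r(z)\to r'(x))$. Then $\Ih$ is inductive for $\dhat$. Soundness is equivalent to the inductiveness of $I_E$.
\end{proof}

Parts (a) and (c) show that Corollary~\ref{cor:instr} fails, for every bound, if the invariant is left as written. Part (a) also shows that $J_N$ must not be put in prenex form. Part (b) shows that bound~1 verifies strictly more systems than instrumentation without additional existentials.

\subsection{\texorpdfstring{No Bound Suffices Beyond $\FE$ and $\EF$}{No Bound Suffices Beyond Two Blocks}}

\begin{theorem}\label{thm:none}
For every $k\ge1$ there is a transition system with the following properties. It has a safe inductive invariant in $\Bn_2$ that is equivalent to a sentence with prefix $\exists\forall\exists$. No first-order safe inductive invariant of the system is provable with bound $k$. The same holds with the prefix $\forall\exists\forall$.
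\end{theorem}
\begin{proof}
The system has binary relations $E$ and $F$. A state is initial if $E$ is reflexive and $F$ is empty. It is bad if $F$ is reflexive. The actions are:
\begin{itemize}
\item $\mathtt{redirect}(a,b)$, as above, with $F$ unchanged.
\item $\mathtt{loop}(a,b)$: $F(a,b)$ holds, the pair $(a,a)$ is added to $F$, and nothing else changes.
\item $\mathtt{jump}$: $E'$ is reflexive, and there is no walk with $2k+3$ edges taken alternately from $E$ and $F'$.
\end{itemize}
Each action is universal in its parameters. The sentence
\[
I=\bigl(\forall x\exists y.\ E(x,y)\bigr)\land\bigl(\exists u\forall x.\ \neg F(u,x)\bigr)
\]
is a safe inductive invariant. For $\mathtt{jump}$, note that if every element had both an $E$-successor and an $F'$-successor, there would be alternating walks of every length. The sentence $I$ is equivalent to $\exists u\forall x\exists y.\ E(x,y)\land\neg F(u,x)$.

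Let $J$ be any safe inductive invariant. Define two symmetric perfect matchings of $Z$. On each line, $M_0$ joins the heights $2t$ and $2t+1$, and $M_1$ joins the heights $2t-1$ and $2t$. Let $A$ be the state with $E=M_0$ and $F=\emptyset$. Let $B$ be the state in which $E$ is equality and $F=M_1$.

Every finite state in which $E$ is a perfect matching and $F$ is empty is reachable by $\mathtt{redirect}$ actions. From every finite state in which $F$ is a perfect matching, $\mathtt{loop}$ actions lead to a bad state. By compactness and completeness, $A\models J$ and $B\models\neg J$.

For $j\ge-1$, let $W_j$ be the set of elements with heights in $[-j-1,j+1]$. For $j\ge0$, let $A_j$ be the union of the $M_0$-edges that meet $W_{j-1}$. Then $W_{j-1}\subseteq A_j\subseteq W_j$. Each $A_j$ is an infinite union of edges, so it is an elementary substructure of $A$. We can therefore expand $A$ to a model of $J_S$ in which every $A_j$ is closed under the Skolem symbols. To do so, treat the existential quantifiers from the outside in, and choose each witness in the first $A_j$ that contains the arguments. The Skolem constants then lie in $W_0$, and the Skolem functions map each $W_{j-1}$ into $W_j$. Using $M_1$, expand $B$ to a model of $(\neg J)_S$ in the same way.

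Take $A$ as the pre-state and $B$ as the post-state, and place the Skolem constants of $\delta$ in $W_0$. Then $J_S$ and $(\neg J')_S$ are true, and $U_k\subseteq W_k$. A walk that alternates between $M_0$ and $M_1$ is strictly monotone in height. Within $W_k$ it therefore has at most $2k+2$ edges. So $\mathtt{jump}$ holds on $U_k$, and all instances of depth at most $k$ are true. Hence $J$ is not provable with bound $k$.

For the prefix $\forall\exists\forall$, reverse $\delta$, exchange the initial and bad states, and negate the invariants.
\end{proof}

Every prefix outside $\FE$ and $\EF$ contains $\forall\exists\forall$ or $\exists\forall\exists$ as a subsequence. So Theorem~\ref{thm:main} and its dual cover exactly the prefixes for which some bound suffices.

\begin{remark}
The same system shows that the remaining hypotheses on instrumentation are needed, even up to equivalence. In both cases below, let $\dhat$ be an EPR prenex form of $\Ih\to\Ih'$.

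First define $r_1(x)$ by $\exists y.\,E(x,y)$ and $r_2(x)$ by $\exists y.\,F(x,y)$, and let $\Ih=(\forall x.\,r_1(x))\land(\exists x.\,\neg r_2(x))$. This shows that Corollary~\ref{cor:instr} fails for alternation-free $\Ih$, for every bound.

Next define nullary relations $r_1$ and $r_2$ by $\forall x\exists y.\,E(x,y)$ and $\forall x\exists y.\,F(x,y)$, and let $\Ih=r_1\land\neg r_2$. Now $\dhat$ has no existential quantifiers at all. So one round of instrumentation with $\FE$ definitions admits no bound.
\end{remark}

\subsection{The Bounds for Functional Programs Are Optimal}

We use the strictness of the prefix hierarchy, in the form proved by Rosen~\cite{rosen}. For every prefix there is a sentence with that prefix, over one binary relation, such that every equivalent prenex sentence has that prefix as a subsequence of its own.

We also use the Ehrenfeucht--Fra\"iss\'e theorem for alternation. Suppose that every $\En_{k+1}$ sentence true in $D$ is true in $C$. Then, for every $n$, Duplicator wins the following game with $k+1$ rounds. Spoiler picks at most $n$ elements in each round, from $D$ in odd rounds and from $C$ in even rounds. Duplicator answers in the other structure and must maintain a partial isomorphism.

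\begin{theorem}\label{thm:tight}
For every $k\ge1$ there are a functional $\delta$ and an inductive invariant $I$ such that no sentence equivalent to $I$ is provable with bound $k$. Up to equivalence, $I$ belongs to $\Bn_2$ if $k=1$, and to $\En_{k+1}$ if $k\ge2$.
\end{theorem}
\begin{proof}
Let $\sigma=\exists u.\,\pi(u)$ be a sentence with $k+1$ alternating quantifiers, over a binary relation $R$, that is not equivalent to any $\An_{k+1}$ sentence. By compactness, some $D\models\neg\sigma$ satisfies all $\An_{k+1}$ consequences of $\sigma$. Each $\En_{k+1}$ sentence true in $D$ is then consistent with $\sigma$. These sentences are closed under conjunction up to equivalence, so some $C\models\sigma$ satisfies all of them.

\emph{The program.} The vocabulary has binary relations $R,G,W$, a unary relation $P$, and a flag $\mathit{done}$. Write $G_p$ for the set $\{x\mid G(p,x)\}$, and use superscripts for relativization of quantifiers. The only action has a parameter $p$ and requires $\neg\mathit{done}$. It sets $P$ to $G_p$, restricts $R$ to $G_p$, empties $G$ and $W$, and sets $\mathit{done}$. This is functional. The sentence
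\begin{align*}
I={}&\Bigl(\neg\mathit{done}\ \land\ \bigl(\forall p\exists u.\ W(p,u)\bigr)\ \land\ \bigl(\forall p,u.\ W(p,u)\to G(p,u)\land\pi^{G_p}(u)\bigr)\Bigr)\\
&\lor\ \bigl(\mathit{done}\land\sigma^{P}\bigr)
\end{align*}
is inductive. Its first disjunct is equivalent to an $\An_{\max(2,k)}$ sentence, and its second to an $\En_{k+1}$ sentence. So $I$ lies in the stated class. Let $J$ be equivalent to $I$.

\emph{Three states.} Let $A$ be a disjoint union of infinitely many copies of $C$. In it, $G$ relates elements of the same copy, and $W(p,u)$ says that $u$ satisfies $\pi$ in the copy of $p$. The relation $P$ is empty and $\mathit{done}$ is false. Then $A\models I$, so we can expand $A$ to a model of $J_S$. Choose a copy that contains none of the finitely many Skolem constants, and identify it with $C$. Let $X$ be the rest of the domain.

For every $p\in C$, the action leads from $A$ to the same state $A^+$. This state consists of $C$, marked by $P$, together with the isolated elements $X$. Let $B$ be the same state with $D$ in place of $C$. Then $B\models\neg I$, so we can expand $B$ to a model of $(\neg J)_S$. Interpret the Skolem constant $p$ of $\delta$ in $B$ by any element of $D$.

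\emph{Matching the terms.} Call a term \emph{left} if its head is a Skolem symbol of $J$, and \emph{right} otherwise. We give each $t\in\BHT_k$ two values, $a(t)\in A^+$ and $b(t)\in B$. For left and right terms respectively, we put
\[
a(f(\bar t))=f^A(a(\bar t)),\qquad b(g(\bar t))=g^B(b(\bar t)).
\]
If the value so computed lies in $X$, the other value is the same element. Otherwise the other value is Duplicator's answer in the game on $D$ and $C$, with $n=|\BHT_k|$.

Left constants have values in $X$ and need no move. In round $j=1,\dots,k+1$, Spoiler handles the terms of $\BHT_k$ of depths $j-1$ and $j$. He handles the right ones if $j$ is odd and the left ones if $j$ is even, playing those computed values that lie outside $X$. He can compute these values, because every term of the other side of depth at most $j-1$ has already been matched. After round $k+1$ all terms are matched, and $a(t)\mapsto b(t)$ is a partial isomorphism from $A^+$ to $B$.

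\emph{A model of the instances.} Take $A$ as the pre-state and $A^+$ as the post-state, with parameter $a(p)\in C$. Keep the Skolem symbols of $J$ as in $A$. For each right term $g(\bar t)\in\BHT_k$, put $g(a(\bar t))=a(g(\bar t))$, and extend $g$ arbitrarily. This is well defined. If $a(\bar t_1)=a(\bar t_2)$, then $b(\bar t_1)=b(\bar t_2)$, so $g(\bar t_1)$ and $g(\bar t_2)$ have the same $b$-value and hence the same $a$-value.

Every $t\in\BHT_k$ now evaluates to $a(t)$. The sentences $J_S$ and $\delta_S$ are true. An instance of $(\neg J')_S$ of depth at most $k$ is true in $B$ under the $b$-values. By the partial isomorphism, it is true in $A^+$ under the $a$-values. So $J$ is not provable with bound $k$.
\end{proof}

\begin{corollary}
All entries of Table~\ref{tab:bounds} are exact.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}, its dual, and Theorem~\ref{thm:general}, since $\Bn_n\subseteq\An_{n+1}$ up to equivalence. The entries ``none'' follow from Theorem~\ref{thm:none}. The other lower bounds outside the first row follow from Theorem~\ref{thm:tight}, applied with $k-1$ in the case of $\An_{k+1}$.

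It remains to exclude bound~0 in the first row. If a function symbol occurs in $J_S$, there is no instance of depth~0. So a sentence provable with bound~0 is equivalent to an $\EF$ sentence. The sentence $I_E$ is inductive for the identity transition. It is not equivalent to an $\EF$ sentence, because it holds in $(Z,E)$ and in no finite substructure of it. Time symmetry gives the case of $\EF$.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Bounded-Horizon.}
The closest work is~\cite{fpiss}, from which we take the algorithm and the notions of instrumentation. Lemma~\ref{lem:preserve} iterates their argument, which restricts a model to the values of shallow terms and interprets the derived relations there. For one round, our improvement from 2 to 1 is a sharper accounting of that argument. Their definition lets inactive variables range over $\BHT_k$, but their bounds are derived from a smaller set of instances that does not use this freedom. A remark commented out in the arXiv source of~\cite{fpiss} already observes that a semantic variant of the check would give bound~1 for universal $\Ih$. Section~5 of~\cite{fpiss} simulates deep instantiations by adding existential quantifiers to the program. Theorem~\ref{thm:main} instead leaves the program alone and removes the need for deep instantiations.

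\paragraph{Herbrand proofs and cuts.}
The depth of Skolem terms is essentially the \emph{order} in Herbrand's theorem. Dreben, Andrews and Aanderaa~\cite{daa,da} showed that moving quantifiers and applying modus ponens can increase it. Our upper bounds exploit this sensitivity, and the implications in~\eqref{eq:J} act as a chain of cuts. Introducing cuts to compress proofs is studied in~\cite{hlrw,ll}. The extra difficulty here is that the lemmas become part of the invariant, so they must be re-established after the transition within the same bound. The fair sequence of steps and the choice steps are Henkin's construction~\cite{henkin}, and~\eqref{eq:tv} is the Tarski--Vaught argument.

\paragraph{Instantiation with lemmas.}
L\"oding, Madhusudan and Pe\~na~\cite{lmp} prove completeness of systematic instantiation when the depth is allowed to grow. Murali et al.~\cite{fossil} synthesize inductive lemmas on top of depth-bounded instantiation. Neider et al.~\cite{neider} search for invariants that an incomplete engine can prove. Our results bear on such a search. For $\FE$ invariants, fixing Bounded-Horizon at bound~1 loses nothing if non-prenex candidates are allowed, while any fixed bound loses something if they are not. Cebeci et al.~\cite{cebeci} study how SMT solvers should account for instantiation depth.

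\paragraph{Reducing quantifier alternation.}
Derived relations have been used to bring proofs of Paxos into EPR~\cite{paxos}. Frenkel et al.~\cite{frenkel} remove alternations by forward--backward reasoning and prophecy. Both approaches extend the model or the proof system. We keep the system, its vocabulary and the ordinary induction rule fixed.

\section{Conclusion}\label{sec:conclusion}

Up to logical equivalence, instantiation of depth~1 is complete for $\FE$ invariants of EPR transition relations. No fixed depth is complete for any prefix with more alternations. For functional programs, the optimal depth for each level of the alternation hierarchy is given in Table~\ref{tab:bounds}.

These results do not give a decision procedure, since the unbounded search moves from the depth of terms to the number of lemmas. We have not evaluated the construction experimentally. A natural next step is to extract short sequences of steps from solver proofs, or to choose them using the partial models that a failed bound-1 check returns.

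\end{document}
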